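\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\br{\mathbf{r}}
\newcommand\cT{\mathcal{T}}
\newcommand\cH{\mathcal{H}}
\newcommand\tr{{\mathsf{T}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Eigenvalue multiplicities in strong tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly connected tournament on $n$ vertices can have $0$ as an eigenvalue of algebraic multiplicity $n-o(n)$. This determines the asymptotics of the maximum multiplicity, which de Caen, Gregory, Kirkland, Pullman and Maybee placed between $\lfloor n/2\rfloor-2$ and $n-6$ in 1992. More generally, we use generating functions for walks to show that copies of the spectrum of any given tournament account for all but $o(n)$ of the eigenvalues of some strongly connected tournament of order $n$.
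\end{abstract}

\maketitle

\section{Introduction}

A \emph{tournament} $T$ is an orientation of a complete graph. Its adjacency matrix $A$ is a $\{0,1\}$-matrix satisfying
\[
    A+A^\tr=J-I,
\]
where $J$ is the all-ones matrix. This relation places severe restrictions on the spectrum. Every eigenvalue has real part at least $-\frac12$ by \cite{BG68}, and an eigenvalue of larger real part has geometric multiplicity one; see \cite{MP90,CGKPM92}. In particular, $A$ has nullity at most one. Singular tournament matrices are studied in \cite{MP90,Sha92} and, more recently, in \cite{Bur22}.

Algebraic multiplicities, on the other hand, can be large. The characteristic polynomial $\chi_T$ is the product of those of the strongly connected components of $T$, and the transitive tournament is even nilpotent. The question therefore concerns \emph{strong} (that is, strongly connected) tournaments, whose matrices are irreducible. Let $\alpha_n$ be the largest algebraic multiplicity of the eigenvalue $0$ in a strong tournament of order $n$. This number was introduced by de Caen, Gregory, Kirkland, Pullman and Maybee \cite{CGKPM92}, who proved that
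\begin{equation}\label{old}
    \lfloor n/2\rfloor-2\le\alpha_n\le n-6 \qquad (n\ge8).
\end{equation}
We are not aware of any later work that narrows the gap between the leading terms $n/2$ and $n$.

In this paper we close that gap. We prove in Theorem~\ref{asymptotic} that
\[
    \lim_{n\to\infty}\frac{\alpha_n}{n}=1.
\]
Thus an irreducible tournament matrix can have a single nilpotent Jordan block that occupies almost all of its Jordan form. This is a special case of our main result, Theorem~\ref{main}. It says that, for every $m\ge2$, there is a constant $K_m$ such that, for every tournament $B$ and every $n\ge m|B|+K_m$, some strong tournament $T$ of order $n$ satisfies
\[
    \chi_B^{\,m-2}\ \text{ divides }\ \chi_T.
\]
Consequently, strong connectivity has no effect on the asymptotic maximum multiplicity of \emph{any} eigenvalue. For example, the maximum multiplicity of an integer $\lambda\ge0$ in a strong tournament of order $n$ is asymptotic to $n/(2\lambda+1)$.

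Our main tool is the series
\[
    O_B(u)=1+\sum_{j\ge0}\big(\text{number of walks of length $j$ in $B$}\big)\,u^{-j-1},
\]
which satisfies $O_B(u)O_B(-1-u)=1$. If $m$ vertices of a tournament are each replaced by a copy of $B$, then the resulting characteristic polynomial is $\chi_B^m f(u,O_B)$, where $f(u,y)$ is a polynomial that does not depend on $B$ and has degree at most $m$ in $y$. Since $\chi_BO_B$ is a polynomial, it is enough to find strong tournaments for which $f$ has degree at most two in $y$, however large $m$ may be.

We add the $m$ special vertices one at a time. Before each is added, we insert a block of ordinary vertices whose generating functions cancel the coefficient that would raise the degree. Such a block exists when a certain rational function has positive real part on a half-plane, and the functional equation shows that this condition is inherited by the next step. We first carry this out with fractional arcs, and then remove the fractions using a particular tournament on eight vertices. The blocks are built from Routh's continued fraction, an idea that comes from the synthesis of electrical networks; see Remark~\ref{synthesis}.

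We do not determine $\alpha_n$ exactly, nor the order of growth of $n-\alpha_n$. A short trace computation gives $n-\alpha_n>(24(n-2))^{1/3}$; see Proposition~\ref{cube}. Our construction gives no useful bound on $K_m$, and it would be interesting to know whether $n-\alpha_n=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.

\section{Templates}\label{sec:templates}

This section introduces the fractional tournaments in which the construction takes place, together with three operations on them. Throughout the paper, $\one$ is an all-ones column vector. For a rational function $f(v)$, or a matrix of such functions, we set $f^*(v)=f(-v)$. We also set
\[
    \Pi^+=\{v\in\C:\re v\ge0\},\qquad \Pi^-=\{v\in\C:\re v\le0\}.
\]
A real polynomial is \emph{Hurwitz} if it has no roots in $\Pi^+$.

\subsection{Definition and generating functions}

For a nonempty tournament $B$ with adjacency matrix $A$, define
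\[
    \chi_B=\det(uI-A),\qquad W_B=\one^\tr(uI-A)^{-1}\one,\qquad O_B=1+W_B.
\]
The matrix determinant lemma gives
\begin{equation}\label{ratio}
    \chi_B(u)O_B(u)=\det(uI-A+J)=(-1)^{|B|}\chi_B(-1-u).
\end{equation}

\begin{defin}
A \emph{template} $\cT$ consists of
\begin{enumerate}
    \item a finite set of elements, each of which is either a \emph{cell} or a \emph{slot};
    \item a positive rational \emph{weight} $w_i$ for each cell $i$;
    \item a matrix $P$, indexed by the elements and with entries in $\Q\cap[0,1]$, such that $P+P^\tr=J-I$ and such that $P_{ij}\in\{0,1\}$ whenever $i$ or $j$ is a slot.
\end{enumerate}
We say that there is an \emph{arc} from $i$ to $j$ if $P_{ij}>0$. A template without slots is \emph{plain}.
\end{defin}

One should think of $P_{ij}$ as the density of arcs from one block of vertices to another. Each slot will eventually be filled with a copy of $B$.

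Let $v$ and $y$ be indeterminates. For a template $\cT$ with $m$ slots, define
\[
    M_\cT=\diag(Z_i)-P,\qquad
    Z_i=\begin{cases} \dfrac{v}{w_i}-\dfrac12 & \text{if $i$ is a cell},\\[2ex] \dfrac1{y-1} & \text{if $i$ is a slot},\end{cases}
\]
and
\[
    \Delta_\cT=(y-1)^m\det M_\cT\in\Q[v,y].
\]
At $y=1$, the degree of $\Delta_\cT$ in $v$ is the number of cells, and in particular $\Delta_\cT\neq0$. We write $\cT\Rightarrow\cT'$ for the disjoint union of two templates, with $P_{ij}=1$ for all $i\in\cT$ and $j\in\cT'$. Its matrix is block triangular, and so $\Delta_{\cT\Rightarrow\cT'}=\Delta_\cT\Delta_{\cT'}$.

Let $\cH$ be a plain template, let $G=M_\cH^{-1}$, and let $k$ be a rational column vector indexed by the cells of $\cH$. Define
\begin{equation}\label{four}
\begin{aligned}
    O=O_\cH&=1+\one^\tr G\one, &\qquad \eta&=1+k^\tr G\one,\\
    \gamma&=1+\one^\tr G(\one-k), & \theta&=\tfrac12+k^\tr G(\one-k).
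\end{aligned}
\end{equation}
These functions lie in $\Q(v)$. Since $G$ vanishes at $v=\infty$, we have $O(\infty)=\eta(\infty)=\gamma(\infty)=1$ and $\theta(\infty)=\frac12$.

\begin{lem}\label{identities}
We have
\[
    OO^*=1,\qquad \gamma=O\eta^*,\qquad \theta+\theta^*=\eta\eta^*.
\]
\end{lem}

\begin{proof}
We have $M_\cH+(M_\cH^*)^\tr=-\one\one^\tr$. Multiplying on the left by $G$ and on the right by $(G^*)^\tr$ shows that, for all rational vectors $p$ and $q$,
\[
    p^\tr Gq+(q^\tr Gp)^*=-(p^\tr G\one)(q^\tr G\one)^*.
\]
The case $p=q=\one$ is the first identity. The case $p=\one$, $q=k$ gives $\one^\tr Gk=-O(\eta^*-1)$, and hence $\gamma=O-\one^\tr Gk=O\eta^*$. Finally, $\theta=\eta-\frac12-k^\tr Gk$, and so the case $p=q=k$ gives
\[
    \theta+\theta^*=\eta+\eta^*-1+(\eta-1)(\eta^*-1)=\eta\eta^*.\qedhere
\]
\end{proof}

\begin{rem}
The function $O$ is, up to normalization, the characteristic function of Liv\v{s}ic \cite{Liv54} for an operator whose real part has rank one. The span of the walk vectors $A^j\one$ of a tournament is studied in \cite{KS94}. The technique of encoding a sequence of dependent quantities in one series satisfying $OO^*=1$, and writing that series as the quotient of a reflected polynomial by the polynomial itself, as in \eqref{ratio}, is used by Savage and Webster \cite[\S2, \S4]{SW24} for dotted bubbles in the affine Brauer category.
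\end{rem}

\subsection{Operations on marked templates}

A \emph{marked template} is a template $\cT$ with a distinguished cell $L$ whose weight $w$ has not yet been chosen. Let $\cT^\circ$ be the template obtained by deleting $L$. Since $M_{\cT^\circ}$ is invertible, the row vectors $x$ over $\Q(v,y)$ satisfying
\begin{equation}\label{solution}
    (xM_\cT)_j=0\qquad\text{for all } j\ne L
\end{equation}
form a one-dimensional space, which is independent of $w$. Such a vector is determined by $x_L$.

\begin{defin}
A \emph{state} of the marked template $\cT$ is a triple
\[
    (a,b,c)=\Big(x_L,\ x\one,\ (xM_\cT)_L-\frac vw\,x_L\Big),
\]
where $x$ satisfies \eqref{solution} and $x_L\in\Q(v)^\times\,\Delta_{\cT^\circ}$.
\end{defin}

A state is independent of $w$, and it is unique up to a common factor in $\Q(v)^\times$. The Schur complement formula gives $\det M_\cT=\det M_{\cT^\circ}\cdot(xM_\cT)_L/x_L$. Therefore, for each choice of $w$,
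\begin{equation}\label{determinant}
    \Delta_\cT\in\Q(v)^\times\,(va+wc).
\end{equation}

We will use the following operations on a marked template $\cT$. In each of them, $\cH$ is a plain template.

\smallskip
\emph{Appending a slot.} Form $\cT\Rightarrow\{i\}$, where $i$ is a new slot. The marked cell is still $L$.

\smallskip
\emph{Padding by $\cH$.} Replace each slot $i$ by $U_i=(\{i\}\Rightarrow\cH_i)$, where $\cH_i$ is a copy of $\cH$. Every element of $U_i$ has the same densities as $i$ to and from the elements outside $U_i$. The marked cell is still $L$.

\smallskip
\emph{Linking by $(w,\cH,k)$.} Here $w>1$ is rational, and $k$ is a vector with entries in $\Q\cap[0,1]$ indexed by $\cH$. Give $L$ the weight $w$. Adjoin to $\cH$ a new cell $L'$, with $P_{L'h}=k_h$ and $P_{hL'}=1-k_h$ for $h\in\cH$. Form $\cT\Rightarrow(\cH\cup\{L'\})$, and then change two entries by setting
\[
    P_{L'L}=\frac1w,\qquad P_{LL'}=1-\frac1w.
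\]
The new marked cell is $L'$.

\begin{prop}\label{operations}
Let $(a,b,c)$ be a state of $\cT$.
\begin{enumerate}
    \item After appending a slot, $(a,yb,c)$ is a state.
    \item After padding by $\cH$, the triple obtained from $(a,b,c)$ by substituting $yO_\cH$ for $y$ is a state.
    \item After linking by $(w,\cH,k)$, a state is given, in the notation of \eqref{four}, by
    \begin{equation}\label{link}
        a'=va+wc,\qquad b'=Ob+\eta a',\qquad c'=\frac aw-\gamma b-\theta a'.
    \end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be the vector that gives $(a,b,c)$.

(a) Extend $x$ by $x_i=(y-1)b$. The equation in column $i$ holds, and the old columns are unaffected. The new coordinate sum is $yb$, and $\Delta_{\cT^\circ}$ does not change.

(b) Consider one set $U=U_i$. Since $M_U$ is block triangular, we have
\[
    \det M_U=\frac{\Delta_\cH}{y-1},\qquad W_U:=\one^\tr M_U^{-1}\one=yO_\cH-1.
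\]
The densities between $U$ and any element outside $U$ are constant on $U$. Hence the Schur complement of the block $M_U$ is the same as the Schur complement that one gets if $U$ is a single element with diagonal entry $1/W_U$. Applying this to each slot, we see that padding replaces $\Delta_{\cT^\circ}(v,y)$ by $\Delta_\cH^m\,\Delta_{\cT^\circ}(v,yO_\cH)$, where $m$ is the number of slots.

Similarly, suppose that $x'$ solves \eqref{solution} for the padded template. Its restriction to $U$ is $t\,\one^\tr M_U^{-1}$, where $t=\sum_{j\notin U}x'_jP_{ji}$, and this restriction has coordinate sum $tW_U$. So, if we replace the coordinates in each $U_i$ by their sum, we obtain a solution of \eqref{solution} for $\cT$, with $y$ replaced by $yO_\cH$. This replacement changes neither the total sum, nor the coordinate at $L$, nor the value of column $L$.

(c) Extend $x$ by
\[
    x_{L'}=a',\qquad x_\cH=(b\one^\tr+a'k^\tr)G.
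\]
The value of column $L$ becomes $(xM_\cT)_L-a'/w=0$, and the other old columns are unaffected. The equations in the columns of $\cH$ hold by the choice of $x_\cH$. The coordinate sum is $b+a'+x_\cH\one=Ob+\eta a'$. If $w'$ denotes the weight of $L'$, then the value of column $L'$ is
\[
    \Big(\frac v{w'}-\frac12\Big)a'-\Big(b-\frac aw\Big)-x_\cH(\one-k)=\frac v{w'}a'+c'.
\]
Finally, deleting $L'$ leaves $\cT\Rightarrow\cH$, and $a'\in\Q(v)^\times\,\Delta_\cT\Delta_\cH$ by \eqref{determinant}.
\end{proof}

\section{Plain templates with prescribed generating functions}\label{sec:realization}

We now construct the plain templates that will be used for linking and padding. For a real polynomial $D$, let $D_+$ be the sum of the terms whose degree has the same parity as $\deg D$, and let $D_-=D-D_+$. We will use Routh's criterion, in the following form \cite{Wal45}: a real polynomial $D$ of degree $d+1\ge1$ is Hurwitz if and only if
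\begin{equation}\label{routh}
    \frac{D_+}{D_-}=\frac v{\omega_0}+\cfrac1{\dfrac v{\omega_1}+\cfrac1{\ddots+\cfrac1{v/\omega_d}}}
\end{equation}
for some positive $\omega_0,\dotsc,\omega_d$. The $\omega_j$ are computed by the Euclidean algorithm. Multiplying the left side of \eqref{routh} by a positive constant only multiplies them by positive constants.

\begin{prop}\label{realize}
Let $d\ge1$. Suppose that $E,F\in\Q[v]$ are monic of degrees $d$ and $d+1$, respectively, and that $S\in\Q[v]$ is Hurwitz of degree $d$ with leading coefficient $\frac12$. For all sufficiently large $w\in\Q$, the polynomial
\[
    D=vE+wS
\]
is Hurwitz, and there are a plain template $\cH$ and a vector $k$ with entries in $\Q\cap[0,1]$ such that
\[
    O=(-1)^{d+1}\frac D{D^*},\qquad \frac\eta O=\frac FD,
\]
and such that none of $O,\eta,\gamma,\theta$ has a pole in $\Pi^-$.
\end{prop}

\begin{proof}
All limits in this proof are taken as $w\to\infty$, and limits of polynomials are taken coefficientwise.

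\smallskip
\emph{Step 1: The continued fraction.} We have $D_+/w\to S_-$ and $D_-/w\to S_+$. Let $\omega_0$ be twice the coefficient of $v^d$ in $D$. Then $\omega_0-w$ is constant. The polynomial $R=D_+-2vD_-/\omega_0$ has degree less than $d$, and $R/w\to S_-$. Thus
\[
    \frac{D_+}{2D_-}=\frac v{\omega_0}+\frac R{2D_-},\qquad \Big(\frac{2D_-}w,\frac Rw\Big)\to(2S_+,S_-).
\]
Since $S$ is Hurwitz, $2S_+/S_-$ has an expansion of the form \eqref{routh} with $d$ positive parameters. Each step of the Euclidean algorithm is continuous on pairs of polynomials of the given degrees and parities. Hence, for large $w$, the quotient $D_+/(2D_-)$ has an expansion of the form \eqref{routh} with positive rational parameters $\omega_0,\dotsc,\omega_d$, and $\omega_1,\dotsc,\omega_d$ tend to finite positive limits. In particular, $D$ is Hurwitz.

Define
\[
    Q_{d+2}=0,\qquad Q_{d+1}=1,\qquad Q_j=\frac v{\omega_j}Q_{j+1}+Q_{j+2}\quad(0\le j\le d).
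\]
Then $Q_0/Q_1=D_+/(2D_-)$, and $\deg Q_j=d+1-j$ for $j\le d+1$. Comparing the leading terms of $Q_0$ and $D_+$, we get
\[
    Q_0=\kappa D_+,\qquad Q_1=2\kappa D_-,\qquad\text{where } \kappa=(\omega_0\dotsm\omega_d)^{-1}\to0.
\]
Set $\tilde D=D_+-D_-=(-1)^{d+1}D^*$, so that $Q_0-\frac12Q_1=\kappa\tilde D$.

\smallskip
\emph{Step 2: The template.} For each $1\le j\le d$, take two cells $j^+$ and $j^-$ of weight $32\omega_j$. Take one more cell of weight $\omega_0-64(\omega_1+\dotsb+\omega_d)$, which is positive for large $w$. Let $f_0=\one$. For $1\le j\le d$, let $f_j$ be the vector with entry $\pm\frac18$ at $j^\pm$ and all other entries zero. Put $f_{-1}=f_{d+1}=0$. Define $\cH$ by
\[
    P=\tfrac12(J-I)+\sum_{j=0}^{d-1}\big(f_jf_{j+1}^\tr-f_{j+1}f_j^\tr\big).
\]
The sum is skew-symmetric, with entries of absolute value at most $\frac14+\frac1{64}$. So $\cH$ is a plain template.

Let $\Omega$ be the diagonal matrix of weights, and let $g_j=\Omega f_j/\omega_j$. The choice of weights ensures that $f_i^\tr g_j=\delta_{ij}$ for $0\le i,j\le d$. Therefore,
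\[
    M_\cH\,g_j=-f_{j-1}+\Big(\frac v{\omega_j}-\frac{\delta_{j0}}2\Big)f_j+f_{j+1}=:\sum_{i=0}^dN_{ij}f_i.
\]
It follows that
\begin{equation}\label{compress}
    f_i^\tr Gf_j=(N^{-1})_{ij},\qquad 0\le i,j\le d.
\end{equation}
The matrix $N$ is tridiagonal, with determinant $Q_0-\frac12Q_1=\kappa\tilde D$. By the recurrence for the $Q_j$, it sends the vector $\big((-1)^jQ_{j+1}\big)_{0\le j\le d}$ to $(\kappa\tilde D,0,\dotsc,0)^\tr$. Hence
\begin{equation}\label{column}
    f_j^\tr G\one=\frac{(-1)^jQ_{j+1}}{\kappa\tilde D}.
\end{equation}
Taking $j=0$ gives $O=1+2D_-/\tilde D=D/\tilde D$.

\smallskip
\emph{Step 3: The vector $k$.} The polynomials $Q_1,\dotsc,Q_{d+1}$ form a basis of the space of polynomials of degree at most $d$. They depend only on $\omega_1,\dotsc,\omega_d$, and so they converge to a basis of this space. Since $F$ and $\tilde D$ are both monic of degree $d+1$, there are unique $k_j\in\Q$ such that
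\[
    \sum_{j=0}^d(-1)^jk_jQ_{j+1}=\kappa(F-\tilde D)=\tfrac12Q_1-Q_2+\Big(\kappa F-\frac v{\omega_0}Q_1\Big).
\]
The polynomial in parentheses on the right tends to zero. Thus $k_0\to\frac12$, $k_1\to1$, and $k_j\to0$ for $j\ge2$. So $k:=\sum_jk_jf_j$ tends to $\frac12\one+f_1$, and its entries lie in $[0,1]$ for large $w$. By \eqref{column}, we have $\eta=F/\tilde D$, which gives $\eta/O=F/D$.

Both $\one$ and $k$ lie in the span of the $f_j$. So, by \eqref{compress}, every pole of $O$, $\eta$, $\gamma$ or $\theta$ is a root of $\tilde D$. As $D$ is Hurwitz, no such root lies in $\Pi^-$.
\end{proof}

\begin{cor}\label{flip}
Suppose that $f\in\Q(v)$ has no poles in $\Pi^-$. Then there is a plain template $\cH$ such that $O_\cH$ has no poles in $\Pi^-$ and no zeros in $\Pi^+$, and such that $f/O_\cH$ has no poles in $\Pi^+$.
\end{cor}

\begin{proof}
Choose a nonconstant Hurwitz polynomial $S\in\Q[v]$, with leading coefficient $\frac12$, such that $S^*f$ is a polynomial. Apply Proposition~\ref{realize} with $E=2S$ and $F=vE$. Then $D=(2v+w)S$ is Hurwitz, $O_\cH=\pm D/D^*$, and $f/O_\cH=\pm(w-2v)S^*f/D$.
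\end{proof}

\begin{rem}\label{synthesis}
The matrix $N$ is a form of the tridiagonal matrix of Schwarz \cite{Sch56}. Realizing a prescribed transfer function inside a lossless system is the idea behind Darlington's synthesis of electrical networks \cite{Dar39}. Here we also need all densities to lie in $[0,1]$, and this is the role of the large parameter $w$.
\end{rem}

\section{Templates of bounded degree}\label{sec:bounded}

Our next task is to build marked templates with arbitrarily many slots whose states are quadratic in $y$.

For $f\in\Q(v)[y]$, we write $f_j\in\Q(v)$ for the coefficient of $y^j$. The degree of a rational function is the degree of its numerator minus that of its denominator. The \emph{total degree} of $f$ is $\max_j(\deg f_j+j)$. If $g\in\Q[v,y]$ is homogeneous and nonzero, then $f\approx g$ means that $f-g$ has smaller total degree than $g$.

\begin{defin}\label{tame}
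A marked template, with marked cell $L$, is \emph{tame} if it has a state $(a,b,c)$ for which the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
    \item\label{T1} The functions $a,b,c$ are polynomials in $y$ of degree at most two, and their coefficients have no poles in $\Pi^-$.
    \item\label{T2} We have $a\approx v^2-y^2$ and $b\approx vy(v+y)$, and $c$ has total degree at most two.
    \item\label{T3} The function $a_2$ has no zeros in $\Pi^+$, and $b_2/a_2$ has no poles in $\Pi^+$.
    \item\label{T4} The function $s=c_2/a_2$ has no poles in $\Pi^+$, has positive real part on $\Pi^+$, and satisfies $s(\infty)=\frac12$.
    \item\label{T5} Every element can be reached from $L$ along arcs.
\end{enumerate}
\end{defin}

\begin{lem}\label{start}
There is a tame marked template with two slots.
\end{lem}

\begin{proof}
Take five elements in the order $p,i,L,j,q$, where $i$ and $j$ are slots, $L$ is the marked cell, and $p$ and $q$ are cells of weight one. Give every element density one to every later element, except that the two pairs $\{p,L\}$ and $\{p,q\}$ are reversed, so that $P_{Lp}=P_{qp}=1$. Condition \ref{T5} is clear.

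Write $Z=v-\frac12$. Then $\Delta_{\cT^\circ}=Z^2+1-y^2$, and \eqref{solution} consists of the equations
\begin{align*}
    Zx_p&=x_L+x_q, & x_i&=(y-1)x_p,\\
    Zx_q&=x_i+x_L+x_j, & x_j&=(y-1)(x_p+x_i+x_L).
\end{align*}
They have the solution
\begin{gather*}
    x_p=Z+y,\qquad x_i=(y-1)(Z+y),\qquad x_L=Z^2+1-y^2,\\
    x_j=(y-1)(Z^2+yZ+1),\qquad x_q=y^2+yZ-1.
\end{gather*}
The corresponding state is
\begin{align*}
    a&=Z^2+1-y^2,\\
    b&=(Z+1)y^2+(Z^2+Z+1)y-1,\\
    c&=-\tfrac12a-(y-1)(Z+y).
\end{align*}
In particular, $a_2=-1$, $b_2=v+\frac12$, and $s=\frac12$. Conditions \ref{T1}--\ref{T4} follow.
\end{proof}

\begin{theo}\label{induction}
For every $m\ge2$, there is a tame marked template with exactly $m$ slots.
\end{theo}

\begin{proof}
By Lemma~\ref{start}, it suffices to add one slot to a given tame marked template. Let $(a,b,c)$ and $s$ be as in Definition~\ref{tame}. We will link, then pad, and then append a slot. Each of these operations preserves \ref{T5}.

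\smallskip
\emph{Step 1: Linking.} By \ref{T3} and \ref{T4}, there is a monic Hurwitz polynomial $E\in\Q[v]$, of some degree $d\ge1$, such that
\[
    F=-\frac{b_2}{a_2}E\qquad\text{and}\qquad S=sE
\]
are polynomials. By \ref{T2}, $F$ is monic of degree $d+1$. By \ref{T4}, $S$ is Hurwitz of degree $d$ with leading coefficient $\frac12$. Choose $w>1$, $\cH$ and $k$ as in Proposition~\ref{realize}, and link by $(w,\cH,k)$. Let $(a',b',c')$ be the state \eqref{link}. It satisfies \ref{T1}, because $O,\eta,\gamma,\theta$ have no poles in $\Pi^-$.

We have
\begin{equation}\label{top}
    a'_2=a_2(v+ws).
\end{equation}
The function $v+ws$ is finite and has positive real part on $\Pi^+$. Hence $a'_2$ has no zeros in $\Pi^+$. Furthermore,
\[
    \frac\eta O=\frac F{vE+wS}=-\frac{b_2}{a'_2},
\]
and therefore
\begin{equation}\label{cancel}
    b'_2=Ob_2+\eta a'_2=0.
\end{equation}
So $b'$ has degree at most one in $y$.

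Next we check that \ref{T4} persists. Using Lemma~\ref{identities} and \eqref{cancel}, we compute
\[
    c'_2=\frac{a_2}w-\eta^*Ob_2-\theta a'_2=\frac{a_2}w+(\eta\eta^*-\theta)a'_2=\frac{a_2}w+\theta^*a'_2.
\]
By \eqref{top}, this gives
\begin{equation}\label{news}
    s':=\frac{c'_2}{a'_2}=\theta^*+\frac1{w(v+ws)}.
\end{equation}
The function $\theta^*$ has no poles in $\Pi^+$, and $\theta^*(\infty)=\frac12$. On the imaginary axis, we have
\[
    2\re\theta^*=\theta+\theta^*=\eta\eta^*=|\eta|^2\ge0.
\]
By the minimum principle for harmonic functions, $\re\theta^*\ge0$ on all of $\Pi^+$. The second summand in \eqref{news} is finite and has positive real part on $\Pi^+$, and it vanishes at infinity. Thus $s'$ has the properties listed in \ref{T4}.

Finally, by \ref{T2} and the values of $O$ and $\eta$ at infinity,
\begin{equation}\label{leading}
    a'\approx v(v^2-y^2),\qquad b'\approx vy(v+y)+v(v^2-y^2)=v^2(v+y).
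\end{equation}
Since $\gamma$ and $\theta$ are finite at infinity, $c'$ has total degree at most three.

\smallskip
\emph{Step 2: Padding and appending.} Apply Corollary~\ref{flip} to $f=b'_1$. Call the resulting plain template $\cH'$, and set $O'=O_{\cH'}$. Pad by $\cH'$ and append a slot. By Proposition~\ref{operations}, the new marked template has the state
\[
    (a'',b'',c'')=\frac1{v-1}\Big(a'(v,yO'),\ y\,b'(v,yO'),\ c'(v,yO')\Big).
\]
Condition \ref{T1} holds by \eqref{cancel} and the fact that $O'$ and $1/(v-1)$ have no poles in $\Pi^-$. Condition \ref{T2} follows from \eqref{leading} and the bound on the total degree of $c'$, since $O'(\infty)=1$. We also have
\[
    a''_2=\frac{(O')^2a'_2}{v-1},\qquad \frac{b''_2}{a''_2}=\frac{b'_1}{O'}\cdot\frac1{a'_2},\qquad \frac{c''_2}{a''_2}=s'.
\]
Neither $O'$ nor $a'_2$ has a zero in $\Pi^+$, and $b'_1/O'$ has no pole there. This proves \ref{T3}, and \ref{T4} was proved in Step 1.
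\end{proof}

To obtain strong connectivity, we add one last element. Let $\cT$ be a tame marked template with $m$ slots. Give $L$ the weight one, and adjoin an element $z$ with
\[
    P_{zL}=1,\qquad P_{iz}=1\quad\text{for all } i\ne L,z.
\]
Let $\hat P$ be the enlarged density matrix, with its remaining entries determined by $\hat P+\hat P^\tr=J-I$. Let $\hat M=\diag(Z_i)-\hat P$, where $Z_z=\zeta$ is a new indeterminate.

\begin{cor}\label{closed}
The digraph of positive entries of $\hat P$ is strongly connected, and the polynomial $(y-1)^m\det\hat M\in\Q[v,y,\zeta]$ has degree at most two in $y$.
\end{cor}

\begin{proof}
Every element other than $L$ and $z$ has an arc to $z$, and $z$ has an arc to $L$. So the first assertion follows from \ref{T5}.

Let $x$ be the vector giving the state $(a,b,c)$ of Definition~\ref{tame}, and extend it by $x_z=va+c$. Then $x\hat M$ vanishes in every column except column $z$, where its value is $\zeta(va+c)-(b-a)$. By the Schur complement formula and \eqref{determinant},
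\[
    (y-1)^m\det\hat M=\Delta_\cT\,\frac{\zeta(va+c)-b+a}{va+c}\in\Q(v)^\times\,\big(\zeta(va+c)-b+a\big).
\]
The second assertion now follows from \ref{T1}.
\end{proof}

\section{Strong tournaments from templates}\label{sec:tournaments}

It remains to replace the fractional densities by actual arcs. The obvious choice would be to replace each cell by a regular tournament. However, regular tournaments have odd order, and so they cannot accommodate densities with even denominators. We use the following tournament instead.

\subsection{The blocks}

Let $C$ be the tournament on $\{1,\dotsc,8\}$ with adjacency matrix $\frac12(J-I+\Sigma)$, where
\[
    \Sigma=\left(\begin{array}{rrrrrrrr}
    0&1&1&1&1&1&1&-1\\
    -1&0&1&-1&-1&1&1&1\\
    -1&-1&0&1&-1&-1&1&-1\\
    -1&1&-1&0&-1&1&-1&-1\\
    -1&1&1&1&0&-1&-1&1\\
    -1&-1&1&-1&1&0&-1&-1\\
    -1&-1&-1&1&1&1&0&1\\
    1&-1&1&1&-1&1&-1&0
    \end{array}\right).
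\]
This tournament is strong, since it contains the cycle $1,2,3,7,4,6,5,8$. Direct multiplication shows that
\begin{equation}\label{eight}
    \Sigma\one=\br,\qquad \Sigma\br=-7\cdot\one,\qquad\text{where } \br=(5,1,-3,-3,1,-3,1,1)^\tr.
\end{equation}
Call $\{1,2,3,4\}$ and $\{5,6,7,8\}$ the two \emph{halves} of $C$. The entries of $\br$ sum to zero on each half.

For $\ell\ge1$, let $C_\ell$ be the tournament formed from $\ell$ ordered copies of $C$ as follows. A vertex of an earlier copy dominates a vertex of a later copy if and only if their labels lie in the same half. Every vertex then dominates exactly one half of each other copy, and so $C_\ell$ is strong. We also write $\br$ for the vector on $C_\ell$ that equals $\br$ on each copy.

\begin{lem}\label{block}
Let $A$ be the adjacency matrix of $C_\ell$, and let $t=u+\frac12$. The span of $\one$ and $\br$ is invariant under $A$, and
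\[
    \frac1{W_{C_\ell}}=\frac1{8\ell}\Big(t+\frac7{4t}\Big)-\frac12.
\]
\end{lem}

\begin{proof}
By \eqref{eight} and the description of the arcs between copies,
\[
    A\one=\frac{8\ell-1}2\,\one+\frac12\,\br,\qquad A\br=-\frac72\,\one-\frac12\,\br.
\]
Hence
\[
    (uI-A)\Big(\one+\frac1{2t}\br\Big)=\Big(t+\frac7{4t}-4\ell\Big)\one.
\]
The formula follows, since the entries of $\one+\frac1{2t}\br$ sum to $8\ell$.
\end{proof}

\subsection{Calculation of the characteristic polynomial}

We can now prove our main result.

\begin{theo}\label{main}
For every integer $m\ge2$, there is a constant $K_m$ with the following property. For every nonempty tournament $B$ and every integer $n\ge m|B|+K_m$, there is a strong tournament $T$ of order $n$ such that $\chi_B^{\,m-2}$ divides $\chi_T$.
\end{theo}

\begin{proof}
Take a tame marked template with $m$ slots, as in Theorem~\ref{induction}, and let $\hat P$ and $\hat M$ be as in Corollary~\ref{closed}. Let $\delta$ be a common denominator of the entries of $\hat P$. Choose a positive integer $\nu$ such that, for every cell $i$, the number $\ell_i=\nu w_i/8$ is an integer multiple of $\delta$. Set
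\[
    K_m=1+\nu\sum_{\text{cells } i}w_i.
\]

\smallskip
\emph{Step 1: The tournament.} Replace each element $i$ by a tournament $T_i$, as follows. If $i$ is a cell, then $T_i=C_{\ell_i}$. If $i$ is a slot, then $T_i=B$. For $T_z$, take any tournament of order $n-m|B|-K_m+1\ge1$.

If $\hat P_{ij}=1$, let every vertex of $T_i$ dominate every vertex of $T_j$. Now suppose that $0<\hat P_{ij}<1$, so that $i$ and $j$ are cells. Fix an order of this pair, and write $\hat P_{ij}=h/\delta$. Number the copies of $C$ in each of $T_i$ and $T_j$ consecutively. Let all of copy $p$ in $T_i$ dominate all of copy $q$ in $T_j$ if $p+q$ is congruent modulo $\delta$ to one of $0,\dotsc,h-1$. Otherwise, direct all arcs between these two copies the other way.

This defines a tournament $T$ of order $n$. Whenever $j$ is a cell and $i\ne j$, each vertex of $T_i$ dominates the proportion $\hat P_{ij}$ of the copies of $C$ in $T_j$, and is dominated by the remaining copies.

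If $\hat P_{ij}>0$, then every vertex of $T_i$ can reach every vertex of $T_j$. This is clear when $\hat P_{ij}=1$. In the other case, both blocks are strong and there is an arc from the first to the second. So $T$ is strong, by Corollary~\ref{closed}.

\smallskip
\emph{Step 2: An invariant subspace.} For a cell $i$, let $V_i$ be the span of the vectors $\one$ and $\br$ on $T_i$. For any other element $i$, let $V_i$ be the space of all rational vectors on $T_i$. We extend these vectors by zero to $T$. Let $A$ be the adjacency matrix of $T$.

Suppose that $g\in V_j$ has coordinate sum $\sigma$, and that $i\ne j$. By Step 1, the restriction of $Ag$ to $T_i$ is the constant vector $\hat P_{ij}\,\sigma\one$. Together with Lemma~\ref{block}, this shows that $V=\bigoplus_iV_i$ is invariant under $A$. The characteristic polynomial $\phi$ of $A$ on $V$ divides $\chi_T$.

Let $\phi_i$ be the characteristic polynomial of the adjacency matrix of $T_i$ on $V_i$, and let $W_i=W_{T_i}$. Since $\one\in V_i$, the product $\phi_iW_i$ is a polynomial. On $V$, we have $A=A_0+\iota\hat P\pi$. Here $A_0$ is the block diagonal part of $A$, the map $\pi$ records the coordinate sum on each block, and $\iota$ sends the $i$-th standard basis vector to the all-ones vector on $T_i$. Since $\pi(uI-A_0)^{-1}\iota=\diag(W_i)$, Sylvester's determinant identity gives
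\begin{equation}\label{phi}
    \phi=\Big(\prod_i\phi_i\Big)\det\big(I-\diag(W_i)\hat P\big).
\end{equation}

\smallskip
\emph{Step 3: Divisibility.} Let $f(u,y)$ be obtained from the right side of \eqref{phi} by omitting the $m$ factors $\phi_i=\chi_B$ that belong to slots, and by replacing $W_i$ with $y-1$ for each slot $i$. Then
\[
    \phi=\chi_B^{\,m}f(u,O_B).
\]
The determinant in \eqref{phi} has degree at most one in each $W_i$, and so $f\in\Q[u,y]$.

Now specialize
\[
    v=\frac1\nu\Big(t+\frac7{4t}\Big),\qquad \zeta=\frac1{W_z},\qquad\text{where } t=u+\frac12.
\]
By Lemma~\ref{block}, we have $1/W_i=v/w_i-\frac12=Z_i$ for every cell $i$. Therefore,
\[
    f(u,y)=\Big(\prod_{i\text{ not a slot}}\phi_iW_i\Big)(y-1)^m\det\hat M.
\]
By Corollary~\ref{closed}, $f$ has degree at most two in $y$. Writing $f=f_0+f_1y+f_2y^2$ with $f_j\in\Q[u]$, we obtain
\[
    \phi=\chi_B^{\,m-2}\Big(f_0\chi_B^2+f_1\chi_B\cdot\chi_BO_B+f_2(\chi_BO_B)^2\Big).
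\]
By \eqref{ratio}, $\chi_BO_B$ is a polynomial. Hence $\chi_B^{\,m-2}$ divides $\phi$, and so it divides $\chi_T$.
\end{proof}

\section{Multiplicities of eigenvalues}\label{sec:multiplicities}

We finish by applying Theorem~\ref{main} to the question in the introduction. We first show that the spectrum of any tournament can be approximated by spectra of strong tournaments.

\begin{cor}\label{approximate}
For every nonempty tournament $B$, there are strong tournaments $T_n$ of order $n$, for $n\ge3$, such that
\[
    \chi_{T_n}=\chi_B^{\,k_n}\,g_n
\]
for some integers $k_n\ge0$ and polynomials $g_n$ of degree $o(n)$.
\end{cor}

\begin{proof}
For each $n\ge3$, choose $T_n$ so that $k_n$ is as large as possible. Fix $m\ge2$. For large $n$, let $j=\lfloor(n-K_m)/(m|B|)\rfloor\ge1$. Form a tournament from $j$ ordered copies of $B$, with all arcs between copies going from the earlier copy to the later one. Its characteristic polynomial is $\chi_B^{\,j}$. Applying Theorem~\ref{main} to this tournament gives $k_n\ge(m-2)j$, and hence
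\[
    \deg g_n\le n-(m-2)j|B|\le\frac{2n}m+K_m+m|B|.
\]
So $\limsup_n(\deg g_n)/n\le2/m$. Since $m$ is arbitrary, the result follows.
\end{proof}

For $\lambda\in\C$, let $\mult_\lambda(B)$ be the multiplicity of $\lambda$ as a root of $\chi_B$. Let $\alpha_n(\lambda)$ be the maximum of $\mult_\lambda(T)$ over all strong tournaments $T$ of order $n$, so that $\alpha_n=\alpha_n(0)$.

If $g$ is an eigenvector of a tournament matrix with eigenvalue $\lambda$, then the relation $A+A^\tr+I=J$ gives
\begin{equation}\label{halfplane}
    (2\re\lambda+1)\|g\|^2=|\one^\tr g|^2.
\end{equation}
This is the usual proof of the two facts recalled in the introduction: we have $\re\lambda\ge-\frac12$, and $\lambda$ has a single Jordan block whenever $\re\lambda>-\frac12$.

\begin{theo}\label{asymptotic}
For every $\lambda\in\C$, we have
\[
    \lim_{n\to\infty}\frac{\alpha_n(\lambda)}n=\sup_B\frac{\mult_\lambda(B)}{|B|},
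\]
where $B$ ranges over all nonempty tournaments. If $\lambda$ is a nonnegative integer, then this limit is $1/(2\lambda+1)$. In particular,
\[
    \alpha_n=n-o(n).
\]
\end{theo}

\begin{proof}
By definition, $\alpha_n(\lambda)/n$ is at most the supremum. Conversely, Corollary~\ref{approximate} gives
\[
    \alpha_n(\lambda)\ge k_n\mult_\lambda(B)=(n-o(n))\frac{\mult_\lambda(B)}{|B|}
\]
for every $B$. This proves the first assertion.

Now let $\lambda$ be a nonnegative integer. As $\mu$ runs over the eigenvalues of $B$, counted with multiplicity, the numbers $2\re\mu+1$ are nonnegative by \eqref{halfplane}. Their sum is $|B|$, because the adjacency matrix has trace zero. Hence $(2\lambda+1)\mult_\lambda(B)\le|B|$. Equality holds for a regular tournament of order $2\lambda+1$.
\end{proof}

The error term in Theorem~\ref{asymptotic} cannot be bounded, as the following elementary estimate shows.

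\begin{prop}\label{cube}
If a strong tournament of order $n\ge3$ has $r$ nonzero eigenvalues, counted with multiplicity, then
\[
    r^3-r\ge24(n-2).
\]
In particular, $n-\alpha_n>(24(n-2))^{1/3}$.
\end{prop}

\begin{proof}
Let $\lambda_1,\dotsc,\lambda_r$ be the nonzero eigenvalues, and put $\xi_i=\lambda_i+\frac12$. The traces of $A$, $A^2$ and $A^3$ are $0$, $0$ and $3\tau$, respectively, where $\tau$ is the number of directed triangles. Thus
\[
    \sum_i\xi_i=\frac r2,\qquad \sum_i\xi_i^3=3\tau+\frac r8.
\]
By \eqref{halfplane}, we have $\re\xi_i\ge0$, and so $\re(\xi_i^3)\le(\re\xi_i)^3$. Therefore,
\[
    3\tau+\frac r8\le\sum_i(\re\xi_i)^3\le\Big(\sum_i\re\xi_i\Big)^3=\frac{r^3}8.
\]
A strong tournament of order $n$ has at least $n-2$ directed triangles \cite{HM66}, and the result follows.
\end{proof}

\begin{rem}
For $n\ge8$, Proposition~\ref{cube} forces $r\ge6$, which is the upper bound in \eqref{old}. Together with Theorem~\ref{asymptotic}, it shows that the least number of nonzero eigenvalues of a strong tournament of order $n$ is $o(n)$, but is at least a constant multiple of $n^{1/3}$.
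\end{rem}

\begin{thebibliography}{CGKPM92}

\bibitem[BG68]{BG68}
A.~Brauer and I.~C. Gentry.
On the characteristic roots of tournament matrices.
\emph{Bull. Amer. Math. Soc.}, 74:1133--1135, 1968.

\bibitem[Bur22]{Bur22}
M.~Burnham.
Structure of singular and nonsingular tournament matrices.
2022. arXiv:2210.12371.

\bibitem[CGKPM92]{CGKPM92}
D.~de~Caen, D.~A. Gregory, S.~J. Kirkland, N.~J. Pullman, and J.~S. Maybee.
Algebraic multiplicity of the eigenvalues of a tournament matrix.
\emph{Linear Algebra Appl.}, 169:179--193, 1992.

\bibitem[Dar39]{Dar39}
S.~Darlington.
Synthesis of reactance 4-poles which produce prescribed insertion loss characteristics.
\emph{J. Math. and Phys.}, 18:257--353, 1939.

\bibitem[HM66]{HM66}
F.~Harary and L.~Moser.
The theory of round robin tournaments.
\emph{Amer. Math. Monthly}, 73:231--246, 1966.

\bibitem[KS94]{KS94}
S.~J. Kirkland and B.~L. Shader.
Tournament matrices with extremal spectral properties.
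\emph{Linear Algebra Appl.}, 196:1--17, 1994.

\bibitem[Liv54]{Liv54}
M.~S. Liv\v{s}ic.
On spectral decomposition of linear nonself-adjoint operators.
\emph{Mat. Sbornik N.S.}, 34(76):145--199, 1954.

\bibitem[MP90]{MP90}
J.~S. Maybee and N.~J. Pullman.
Tournament matrices and their generalizations, I.
\emph{Linear and Multilinear Algebra}, 28:57--70, 1990.

\bibitem[SW24]{SW24}
A.~Savage and B.~Webster.
Bubbles in the affine Brauer and Kauffman categories.
arXiv preprint, 2024.

\bibitem[Sch56]{Sch56}
H.-R. Schwarz.
Ein Verfahren zur Stabilit\"atsfrage bei Matrizen-Eigenwertproblemen.
\emph{Z. Angew. Math. Phys.}, 7:473--500, 1956.

\bibitem[Sha92]{Sha92}
B.~L. Shader.
On tournament matrices.
\emph{Linear Algebra Appl.}, 162--164:335--368, 1992.

\bibitem[Wal45]{Wal45}
H.~S. Wall.
Polynomials whose zeros have negative real parts.
\emph{Amer. Math. Monthly}, 52:308--314, 1945.

\end{thebibliography}

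\end{document}
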